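# Which homotopy coalgebras are strict?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $\mathbb E_1$-coalgebras over a field are equivalent to strict dg coalgebras: exactly the filtered colimits of coalgebras with finite-dimensional homology. The proof derives the universal measuring adjunction. We also compute the cofree $\mathbb E_1$-coalgebra on any complex, and find that it is the classical cofree coalgebra. Nevertheless, some nonzero $\mathbb E_1$-coalgebra receives no map from any dg coalgebra with nonzero homology, and the comparison functor is neither full nor faithful.

## 1. Introduction

Fix a field $k$. Complexes are unbounded and homologically graded. Dg coalgebras are coassociative, are counital unless stated otherwise, and need not be conilpotent. Put

$$\mathcal S=\mathrm{dgCoalg}_k[\text{quasi-isomorphisms}^{-1}],\qquad \mathcal C=\mathrm{Alg}_{\mathbb E_1}(D(k)^{\rm op})^{\rm op}.$$

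There is a comparison functor of $\infty$-categories $\iota:\mathcal S\to\mathcal C$. Call an object of $\mathcal C$ *rectifiable* if it lies in the essential image of $\iota$. Call an algebra or coalgebra *finite* if its total homology is finite-dimensional.

For algebras the analogous functor is an equivalence [HA, 4.1.8.4], and the proof compares free algebras. We solve the two corresponding problems for coalgebras: to determine the rectifiable objects, and to compute the cofree objects.

### Previously known results

- Rectification holds for sufficiently connective coalgebras, by Koszul duality in the style of Quillen [Qui]; see [PRY1, §1.2].
- Péroux [Pe1] formulated the general rigidification problem and answered it negatively for spectra. He also deduced a failure for connective modules from Soré's theorem that the Dold–Kan functor is not a Quillen equivalence on coalgebras.
- Petersen, Roca i Lucio and Yalin [PRY1] proved that $A_\infty$-coalgebras model $\mathcal C$, as conjectured by Le Grignou and Lejay [LL]. They note that no workable description of the cofree $A_\infty$-coalgebra is available.
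- In [PRY2] the same authors state that $\iota$ is not an equivalence. Following Chen, they also show that comparison functors for conilpotent coalgebras can fail to be equivalences.

So the bare assertion that $\iota$ is not an equivalence is not new. To my knowledge, earlier work does not identify the image of $\iota$, compute the cofree $\mathbb E_1$-coalgebra in general, or exhibit an object with no strict model when non-conilpotent models are allowed.

### New results

All results hold over every field.

**Theorem A.**
1. The functor $\iota$ restricts to an equivalence between the finite objects of $\mathcal S$ and those of $\mathcal C$.
2. For $C\in\mathcal C$ the following are equivalent: (a) $C$ is rectifiable; (b) $C$ is a filtered colimit of finite objects; (c) $C$ is the colimit of a small diagram of finite objects.
3. If $H_i(C)=0$ for all $i>0$, then $C$ is rectifiable.

Let $T^\vee V$ be the classical cofree dg coalgebra on a complex $V$. Let $L$ be right adjoint to the forgetful functor $U:\mathcal C\to D(k)$.

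**Theorem B.** For every complex $V$, the canonical map $\iota T^\vee V\to LV$ is an equivalence. The graded coalgebra $H(LV)$ is cofree on $H(V)$.

For example, $L(k^n)$ is the Sweedler dual $k\langle x_1,\dots,x_n\rangle^\circ$, placed in degree $0$.

**Theorem C.**
1. There is a nonzero $\Phi\in\mathcal C$, with homology in degrees $0$ and $1$, such that every dg coalgebra $D$ admitting a map $\iota D\to\Phi$ is acyclic.
2. There is an $\mathbb E_\infty$-coalgebra $X$, with $H_0X=k$ and homology in degrees $0,1,2$, whose underlying $\mathbb E_1$-coalgebra is not rectifiable. For no $1\le n\le\infty$ is $X$ the colimit of a diagram of finite $\mathbb E_n$-coalgebras.
3. On homotopy categories, $\iota$ is neither full nor faithful.

In particular, even in characteristic zero, an $\mathbb E_\infty$-coalgebra need not have a cocommutative dg model. All the examples are connective, so they also apply to the non-negatively graded theory of [GG].

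**Corollary D.** The forgetful functor $\mathcal S\to D(k)$ is not comonadic. The $\infty$-category $\mathcal C$ is not generated under colimits by its finite objects, and is not compactly generated.

### Method

The key idea of Vasilakopoulou's thesis [Vas], which extends work of Sweedler, is to study comonoids through their convolution action on monoids and its adjoint, the universal measuring comonoid. See [AJ] for the dg case. We prove Theorem A by showing that the derived measuring adjunction is an equivalence on finite objects. Strict models for individual finite objects can also be extracted from Pridham's Tannakian construction [Pri], but part (2) needs models for whole diagrams.

The thesis also develops many-object coalgebras, or cocategories [Vas, §7.3]. The example $\Phi$ is an $A_\infty$-cocategory.

## 2. Preliminaries

For a graded vector space $Y$, let $\widehat T(Y)=\prod_{n\ge0}Y^{\otimes n}$, with the topology given by word length.

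An *$A_\infty$-coalgebra* (without counit) is a graded space $C$ with a continuous square-zero derivation $d=d_1+d_2+\cdots$ of degree $-1$ on
$$\widehat\Omega C=\widehat T(Y),\qquad Y=s^{-1}C,\qquad d_n(Y)\subset Y^{\otimes n}.$$
Equivalently, it has operations $\Delta_n:C\to C^{\otimes n}$ of degree $n-2$ satisfying the usual relations. It is *minimal* if $d_1=0$. It is a non-counital dg coalgebra if $d_n=0$ for $n\ge3$.

An *$\infty$-morphism* $f:C\rightsquigarrow D$ is a continuous map of augmented dg algebras $\widehat\Omega C\to\widehat\Omega D$. Its linear part $f_1$ induces a map on homology. It is *strict* if it has no higher components.

We write $C_+=k\oplus C$ for the result of adjoining a counit. For a coaugmented dg coalgebra $C$ we write $\overline C=C/k$. The projection $C\to\overline C$ is a strict morphism of non-counital coalgebras.

We use the following known facts.

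**(F1)** Dg coalgebras form a model category whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms [HKRS, GKR]. The forgetful functor to complexes is left Quillen. Every dg coalgebra is the filtered union of its finite-dimensional dg subcoalgebras (the *fundamental theorem*; see [GG, AJ]).

**(F2)** For $1\le n\le\infty$, the $\mathbb E_n$-coalgebras in $D(k)$ form a presentable $\infty$-category. The forgetful functor $U$ is conservative and preserves colimits [Pe2, §2]. Hence $\iota$ preserves colimits, as do the functors from $\mathbb E_n$-coalgebras to $\mathcal C$.

Moreover, $U$ creates limits of $U$-split cosimplicial objects. To see this, embed $D(k)^{\rm op}$ in its presheaf category with Day convolution. There, geometric realizations of algebras are computed on underlying objects [HA, 3.2.3.1], and split realizations remain in $D(k)^{\rm op}$.

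**(F3)** Inverting quasi-isomorphisms in the category of $A_\infty$-coalgebras and strict morphisms gives the $\infty$-category $\mathcal C^{\rm nu}$ of non-counital $\mathbb E_1$-coalgebras, via the natural comparison functor [PRY1, Theorem A]. By [HA, 5.4.3.8] applied to $D(k)^{\rm op}$, $\mathcal C$ is a subcategory of $\mathcal C^{\rm nu}$. Its objects are those whose homology coalgebra has a counit, and its morphisms are those preserving this counit on homology.

**(F4)** For every $A_\infty$-coalgebra $C$ there is a minimal structure on $H(C)$, with $\infty$-morphisms $H(C)\rightsquigarrow C\rightsquigarrow H(C)$ inducing the identity on homology. This is homotopy transfer [GLS]. The perturbation series converge because they increase word length.

**Lemma 2.1.** Let $C,D$ be $A_\infty$-coalgebras. A linear map $H(C)\to H(D)$ is induced by a morphism of $\mathcal C^{\rm nu}$ if and only if it is induced by an $\infty$-morphism.

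*Proof.* A morphism of $\mathcal C^{\rm nu}$ is represented by a zigzag of strict morphisms whose backward arrows are quasi-isomorphisms. By (F4), each backward arrow gives an $\infty$-morphism of minimal models with invertible linear part. Such an $\infty$-morphism is invertible. Composing proves one direction.

For the converse we use the cylinder of Baues and Lemaire [BL]. Given $f:\widehat T(Y)\to\widehat T(Y')$, put $E=\widehat T(Y\oplus Y'\oplus sY)$. Let $i,j:\widehat T(Y)\to E$ be the inclusion and the map induced by $f$. Define a continuous map $S$ of degree $1$ by
$$S(y)=sy,\qquad S(ab)=S(a)j(b)+(-1)^{|a|}i(a)S(b).$$
Extend the differentials to $E$ by $d(sy)=i(y)-j(y)-S(dy)$.

The $(i,j)$-derivations $dS+Sd$ and $i-j$ agree on generators, so they are equal. It follows that $d^2=0$. We obtain strict morphisms $C\to\mathrm{Cyl}\leftarrow D$, where the underlying complex of $\mathrm{Cyl}$ is the mapping cylinder of $f_1$. This zigzag induces $H(f_1)$. ∎

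## 3. Measuring and the proof of Theorem A

In a locally presentable symmetric monoidal closed category, convolution has an adjoint [Vas, Proposition 6.1.1]:
$$\mathrm{Mon}(A,[C,B])\cong\mathrm{Comon}(C,P(A,B)).$$
Apply this to complexes, with $B=k$, and write $A^\circ=P(A,k)$. By the fundamental theorem,
$$A^\circ=\bigcup_I(A/I)^*\subset A^*,$$
where $I$ ranges over the dg ideals of finite codimension.

Duality preserves quasi-isomorphisms and turns injections into surjections. Thus
$$(-)^*:\mathrm{dgCoalg}_k\rightleftarrows\mathrm{dgAlg}_k^{\rm op}:(-)^\circ \tag{3.1}$$
is a Quillen adjunction, where dg algebras have the projective model structure.

**Proposition 3.1.** If $A$ is a cofibrant dg algebra with finite-dimensional homology, then $A^\circ\to A^*$ is a quasi-isomorphism.

*Proof.* Let $I$ be a dg ideal of finite codimension. Then $H(I)$ is finite-dimensional, so $I$ contains a contractible subcomplex $K$ of finite codimension. The complex $M=A/K$ is finite-dimensional, and the projection $q:A\to M$ is a quasi-isomorphism.

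Consider the dg algebras
$$E=\{\phi\in\mathrm{End}_k(A):\phi I\subset I\},\qquad E'=\{\phi\in E:\phi K\subset K\}.$$
The quotient complex $E/E'\cong\mathrm{Hom}_k(K,I/K)$ is acyclic. Both $E$ and $E'$ surject onto $\mathrm{End}_k(A/I)$. So $E'\to E$ is a weak equivalence between fibrant objects in dg algebras over $\mathrm{End}_k(A/I)$.

Let $\rho:A\to E$ be left multiplication. Since $A$ is cofibrant, there is a map $\rho':A\to E'$ over $\mathrm{End}_k(A/I)$ whose composite to $E$ is homotopic to $\rho$. Define a chain map
$$q':A\to M,\qquad q'(a)=q\big(\rho'(a)(1)\big).$$
It has three properties.

- It induces $H(q)$ on homology, because $\rho(a)(1)=a$. So it is a quasi-isomorphism.
- Its composite with $M\to A/I$ is the projection.
- It vanishes on the kernel of $A\to E'\to\mathrm{End}_k(M)$, which is a dg ideal of finite codimension.

Dualizing gives maps
$$(A/I)^*\longrightarrow M^*\longrightarrow A^\circ\longrightarrow A^*.$$
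The first two compose to the inclusion, and the last two compose to a quasi-isomorphism. Hence $H(A^\circ)\to H(A^*)$ is onto.

Any cycle of $A^\circ$ lies in some $(A/I)^*$. If it bounds in $A^*$, then it bounds in the corresponding $M^*$, and so it bounds in $A^\circ$. This proves injectivity. ∎

*Proof of Theorem A.* (1) Let $\mathcal A=\mathrm{Alg}_{\mathbb E_1}(D(k))$, which is modelled by dg algebras. Deriving (3.1) gives an adjunction $\mathcal S\rightleftarrows\mathcal A^{\rm op}$.

By Proposition 3.1, both adjoints preserve finite objects, and the counit $A\to(A^\circ)^*$ is a quasi-isomorphism for finite cofibrant $A$. The left adjoint is conservative, so a triangle identity shows that the unit is also an equivalence on finite objects. Thus duality gives $\mathcal S^{\rm fin}\simeq(\mathcal A^{\rm fin})^{\rm op}$.

This functor is $\iota$ followed by the duality functor $\mathcal C^{\rm fin}\to(\mathcal A^{\rm fin})^{\rm op}$. The latter is an equivalence, because duality is a monoidal anti-equivalence of perfect complexes. Hence $\iota:\mathcal S^{\rm fin}\to\mathcal C^{\rm fin}$ is an equivalence.

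(2) Filtered colimits of complexes are homotopy colimits, so (F1) and (F2) give (a)⇒(b). The implication (b)⇒(c) is trivial. Given (c), lift the diagram to $\mathcal S^{\rm fin}$ using (1), and take its colimit in $\mathcal S$. Since $\iota$ preserves colimits, (a) follows.

(3) Represent $C$ by a minimal $A_\infty$-coalgebra $D$ in degrees $\le0$. We show by induction on $m\ge-1$ that every finite-dimensional graded subspace of $D_{\ge-m}$ lies in a finite-dimensional $A_\infty$-subcoalgebra. The case $m=-1$ is trivial.

For $m\ge0$, first enlarge the subspace to a finite-dimensional $\Delta_2$-subcoalgebra $F\subset D_{\ge-m}$. For $n\ge3$, degrees force $\Delta_nF\subset(D_{\ge-m+1})^{\otimes n}$. They also force $\Delta_nF=0$ for $n>m+2$. By induction, there is a finite-dimensional $A_\infty$-subcoalgebra $F'$ with $\Delta_nF\subset F'^{\otimes n}$ for all $n\ge3$. Then $F+F'$ is the required subcoalgebra.

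The counit restricts to these subcoalgebras, so by (F3) they form a filtered diagram in $\mathcal C$. Its colimit is $C$, and (2) applies. ∎

## 4. The cofree coalgebra

Let $V$ be a graded vector space and $\pi:Q\to V$ the cofree graded coalgebra on it. For a graded $Q$-bicomodule $M$, the Cartier–Hochschild complex has terms $\mathrm{Hom}(M,Q^{\otimes n})$. Its cohomology is $\mathrm{Ext}^n(M,Q)$ in the category of bicomodules [Doi].

**Lemma 4.1.** This cohomology vanishes for $n\ge2$.

*Proof.* By shifting $M$, it suffices to treat internal degree zero. A normalized $2$-cocycle $c:M\to Q\otimes Q$ defines a coalgebra $Q\oplus M$ containing $Q$. Its coproduct on $M$ is the sum of $c$ and the two coactions.

Extend $\pi$ linearly to $Q\oplus M$. Cofreeness gives a coalgebra map $Q\oplus M\to Q$, which is the identity on $Q$ by uniqueness. Its restriction to $M$ has coboundary $\pm c$. Thus $\mathrm{Ext}^2(-,Q)=0$. So $Q$ has injective dimension at most one. ∎

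**Proposition 4.2.** Let $D$ be a minimal $A_\infty$-coalgebra such that $(D,\Delta_2)$ has a counit. Every map of counital graded coalgebras $g:D\to Q$ is the linear part of an $\infty$-morphism.

*Proof.* Put $Y=s^{-1}D$ and $Z=s^{-1}Q$. Up to the usual suspension signs, the Cartier–Hochschild complex of the $Q$-bicomodule $D$ is, for $n\ge1$,
$$K^n=\mathrm{Hom}(Y,Z^{\otimes n}),\qquad \partial\theta=d_2\theta-(-1)^{|\theta|}(\theta\otimes g+g\otimes\theta)d_2.$$

Suppose $f:\widehat T(Y)\to\widehat T(Z)$ is a continuous augmented algebra map with linear part $g$. Suppose also that its error $e=df-fd$ sends $Y$ into length at least $n+1$, where $n\ge2$. The multiplicative extension of $g$ has this property for $n=2$.

The length-$(n+2)$ part of the identity $de+ed=0$ says that $\partial e_{n+1}=0$. By Lemma 4.1, $e_{n+1}=\partial\theta$ for some $\theta\in K^n$ of degree zero. Replace $f|_Y$ by $f|_Y-\theta$. This leaves the error unchanged in length at most $n$, and changes it by $-\partial\theta$ in length $n+1$. The new error therefore has length at least $n+2$.

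The successive corrections converge to the required $\infty$-morphism. ∎

*Proof of Theorem B.* The functor $T^\vee$ is right Quillen and every complex is fibrant, so $T^\vee$ preserves quasi-isomorphisms. We may therefore assume that $V$ has zero differential.

In that case $T^\vee V$ is $Q$ with zero differential. Indeed, let $C$ be a dg coalgebra, and let $g:C\to Q$ be the graded coalgebra map lifting a chain map $C\to V$. Then $gd$ is a coderivation along $g$ with $\pi gd=0$. Uniqueness in the universal property, applied to the split square-zero coextension of $C$ by a shift of $C$, forces $gd=0$.

Let $u:\iota Q\to LV$ be the canonical map. The map $H(LV)\to V$ lifts to a graded coalgebra map $g:H(LV)\to Q$. Apply Proposition 4.2 to a minimal model of $LV$. By Lemma 2.1 and (F3), there is a morphism $v:LV\to\iota Q$ in $\mathcal C$ with $H(v)=g$.

Maps in $D(k)$ are determined up to homotopy by their effect on homology. So $uv$ commutes up to homotopy with the projection to $V$, and the universal property of $LV$ gives $uv\simeq\mathrm{id}$. Likewise $H(vu)$ is a coalgebra endomorphism of $Q$ over $V$, so it is the identity. Hence $u$ is an equivalence. ∎

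## 5. A cocategory with no finite part

Draw each dyadic interval $I=[j/2^m,(j+1)/2^m]\subset[0,1]$ as the semicircle in the upper half-plane with the same endpoints. The arc $I$ and its two halves $I_0,I_1$ bound a triangle. The arcs of depth at most $m$ triangulate a polygon, and every arc borders at most two triangles.

An *angle* is a nonempty finite sequence of consecutive triangle corners at one vertex, read in a fixed rotational direction. It runs from one arc to another. In the triangle below $I$, give the corner at the midpoint of $I$ cohomological degree $1$, and give the other two corners degree $0$. A point is the midpoint of at most one dyadic interval, so every angle has degree $0$ or $1$.

The construction of Haiden, Katzarkov and Kontsevich [HKK, §3.3, Proposition 3.1] gives a strictly unital $A_\infty$-category $\mathcal F$ with the following description.

- Its objects are the arcs. A basis of morphisms consists of the identities $e_I$ and the angles.
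- The operation $\mu_1$ is zero. On angles, $\mu_2$ is concatenation at a common vertex, up to sign, and is zero when concatenation is impossible.
- Let $a_1,\dots,a_n$ be the successive interior angles of an $n$-gon made of $n-2$ triangles, where $n\ge3$. Then
$$\mu_n(ba_n,\dots,a_1)=\pm b,\qquad \mu_n(a_n,\dots,a_1b)=\pm b$$
whenever $b$ is a basis morphism for which the indicated product is nonzero. For $n\ge3$, $\mu_n$ vanishes on all other tuples of basis morphisms.

The cited result applies to each finite triangulated polygon. The resulting categories are nested full subcategories, and $\mathcal F$ is their union.

For a fixed $n$ and a fixed basis morphism $b$, only finitely many basis tuples have $\mu_n$ equal to $\pm b$. For $n=2$ they are the factorizations of $b$. For $n\ge3$, the $n$-gon has the source or target of $b$ as a side, and only finitely many $n$-gons have a given side.

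Let $\Phi$ be the span of the dual basis vectors $b^\vee$. By this finiteness, the transposes of the $\mu_n$ are maps $\Delta_n:\Phi\to\Phi^{\otimes n}$. They satisfy the $A_\infty$ relations coefficient by coefficient. Thus $\Phi$ is a nonzero minimal $A_\infty$-coalgebra in homological degrees $0$ and $1$. The functional equal to $1$ on each $e_I^\vee$ and $0$ on the other basis vectors is a counit. So $\Phi\in\mathcal C$ by (F3).

**Proposition 5.1.** Every $\infty$-morphism $F\rightsquigarrow\Phi$ with $F$ finite-dimensional is zero on homology.

*Proof.* By (F4) we may assume that $F$ is minimal. Transposing gives a morphism of minimal non-unital $A_\infty$-algebras
$$g:\bigoplus_{I,J}\mathcal F(I,J)\rightsquigarrow F^*.$$
The map $g_1$ is multiplicative. It vanishes on all but finitely many basis morphisms, because $F$ is finite-dimensional.

Suppose $g_1(e_{I_0})=g_1(e_{I_1})=0$. Let $a_1,a_2,a_3$ be the corners of the triangle below $I$, with $a_1$ starting at $I$. Each starts or ends at $I_0$ or $I_1$, so $g_1(a_i)=0$. Also
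$$\mu_2(a_2,a_1)=\mu_2(a_3,a_2)=0,\qquad \mu_3(a_3,a_2,a_1)=\pm e_I.$$
The equation for $g$ in arity three is
$$g_1\mu_3\pm g_2(\mu_2\otimes1)\pm g_2(1\otimes\mu_2)=\mu_3g_1^{\otimes3}\pm\mu_2(g_1\otimes g_2)\pm\mu_2(g_2\otimes g_1).$$
Evaluating it on $(a_3,a_2,a_1)$ gives $g_1(e_I)=0$.

Since $g_1(e_I)=0$ at all sufficiently large depths, descending induction gives $g_1(e_I)=0$ for every $I$. Multiplicativity then gives $g_1=0$. ∎

*Proof of Theorem C(1).* Every homology class of $D$ comes from a finite-dimensional dg subcoalgebra. By Lemma 2.1 and Proposition 5.1, a map $\iota D\to\Phi$ is therefore zero on homology. It preserves counits, so the counit of $H(D)$ is zero. Hence $H(D)=0$. ∎

## 6. A rank obstruction

### 6.1. Rank

A *split tensor* in $Y^{\otimes n}$ is a tensor $p\otimes q$ with $p\in Y^{\otimes i}$ and $q\in Y^{\otimes(n-i)}$, for some $0<i<n$. The *rank* of a tensor is the least number of split tensors that sum to it, where $i$ may vary from term to term. Gradings play no role here. Applying a linear map to each tensor factor does not increase rank.

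Let $\mathfrak m\subset\widehat T(Y)$ be the augmentation ideal. Write $\mathfrak m^2$ for the set of **finite** sums of products of two elements of $\mathfrak m$. Expanding by length gives:

$$\text{if } a=\sum_{i=1}^sp_iq_i\text{ with }p_i,q_i\in\mathfrak m,\text{ then its length-}n\text{ part has rank}\le s(n-1).\tag{6.1}$$

The next lemma is a case of Naslund's partition rank bound [Nas]. The proof is Tao's slice rank argument.

**Lemma 6.1.** Let $e_1,\dots,e_N$ be a basis of $k^N$ and let $c_1,\dots,c_N\ne0$. If $\sum_jc_je_j^{\otimes n}$ is a sum of $r$ split tensors, then $r\ge N$.

*Proof.* Induct on $n$. For $n=1$ there are no split tensors, so $N=0$.

For $n>1$, let $r_1$ of the terms have $i=1$. The functionals vanishing on their first factors form a space of dimension at least $N-r_1$. By reduced echelon form, this space contains a functional with at least $N-r_1$ nonzero coordinates. Contract the first tensor factor with it. We obtain a diagonal tensor with at least $N-r_1$ nonzero entries, written as a sum of $r-r_1$ split tensors. By induction, $r-r_1\ge N-r_1$. ∎

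### 6.2. Proof of Theorem C(2), and failure of fullness

Write $k[B]$ for the $\mathbb E_\infty$-coalgebra of chains on a space $B$. The functor $k[-]$ preserves colimits. The underlying $\mathbb E_1$-coalgebra of $k[B]$ is $\iota N(B)$, where $N(B)$ denotes normalized chains with the Alexander–Whitney coproduct.

For pointed $B$, let $B\to\mathbb Z^\bullet B$ be the Bousfield–Kan cosimplicial resolution, with totalization $\mathbb Z_\infty B$ [BK]. It acquires an extra codegeneracy after taking chains. So (F2) gives $k[B]\simeq\mathrm{Tot}\,k[\mathbb Z^\bullet B]$ as $\mathbb E_\infty$-coalgebras. This yields a natural retraction
$$k[\mathbb Z_\infty B]\to k[B].$$
For a free group $G$ with lower central series $\Gamma_mG$, there is a natural isomorphism $\pi_1\mathbb Z_\infty BG\cong\varprojlim G/\Gamma_mG$ [BK, IV.5.3].

**Construction.** For $n\ge2$, let $G_n$ be the free group on $x_j,y_j$ for $1\le j\le n^2$. Put
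$$\xi_n=\prod_{j=1}^{n^2}[x_j,[x_j,\dots,[x_j,y_j]\dots]]\in\Gamma_nG_n,$$
where each iterated commutator contains $n-1$ copies of $x_j$. Let $G$ be the free product of the $G_n$.

The infinite product $\xi_2\xi_3\cdots$ converges in $\varprojlim G/\Gamma_mG$, so it defines a loop in $\mathbb Z_\infty BG$. (Infinite commutator products also underlie the classical examples of bad spaces in [BK].) Composing with the retraction gives
$$\varphi:k[S^1]\to k[BG].$$
By naturality, the composite of $\varphi$ with the projection to $k[BG_n]$ is induced by the loop $\xi_n$. In particular $H_1(\varphi)=0$.

Let $X$ be the pushout of $k\leftarrow k[S^1]\xrightarrow{\varphi}k[BG]$ in $\mathbb E_\infty$-coalgebras. Its nonzero homology groups are
$$H_0X=k,\qquad H_1X=H_1(BG),\qquad H_2X=k.$$

Let $R_n$ be the nerve $BG_n$ with one extra $2$-simplex $e$, whose middle face is $\xi_n$ and whose other faces are degenerate. It models $BG_n$ with a $2$-cell attached along $\xi_n$. The projections induce maps $X\to k[R_n]$. These are isomorphisms on $H_2$, by the Mayer–Vietoris sequence.

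**The obstruction.** Suppose $X$ is rectifiable. Then a generator of $H_2X$ comes from a finite-dimensional dg coalgebra. Let $F$ be its minimal model, and let $z_1,\dots,z_s$ be a homogeneous basis of $s^{-1}F$.

By Lemma 2.1, for every $n$ there is an $\infty$-morphism $f:F\rightsquigarrow\overline N(R_n)$ that is onto on $H_2$. Choose $z\in s^{-1}F$ of degree $1$ such that $f_1(z)$ represents a nonzero class. Since $H_2(BG_n)=0$, the coefficient $c$ of $e$ in $f_1(z)$ is nonzero.

Let $W$ have basis $\mathsf x_j,\mathsf y_j$ in degree zero. Let $\mathsf M:G_n\to\widehat T(W)^\times$ be the Magnus expansion, given by $x_j\mapsto1+\mathsf x_j$ and $y_j\mapsto1+\mathsf y_j$. Then
$$\mathsf M(\xi_n)-1=\lambda_n+(\text{length}>n),\qquad \lambda_n=\sum_j\mathrm{ad}(\mathsf x_j)^{n-1}(\mathsf y_j).$$
Project the first $n-1$ factors onto the span of the $\mathsf x_j$, and the last factor onto the span of the $\mathsf y_j$. This takes $\lambda_n$ to $\sum_j\mathsf x_j^{n-1}\mathsf y_j$. So $\lambda_n$ has rank at least $n^2$, by Lemma 6.1.

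Define a continuous algebra map $\theta:\widehat\Omega\,\overline N(R_n)\to\widehat T(W)$ by $[g]\mapsto\pm(\mathsf M(g)-1)$ on edges, and by zero on generators of positive degree. Since $\mathsf M$ is multiplicative, the overall sign can be chosen so that $\theta(d[g|h])=0$ for every $2$-simplex of $BG_n$. Also $\theta(de)=\pm(\mathsf M(\xi_n)-1)$.

Every monomial of $f(z)$ has one letter of degree $1$ and all other letters of degree $0$. Therefore
$$\theta(df(z))=\pm c\lambda_n+(\text{length}>n).$$
On the other hand, $F$ is minimal, so grouping by first letter gives $dz=\sum_{i=1}^sz_ia_i$ with $a_i\in\mathfrak m$. Hence
$$\theta(df(z))=\sum_{i=1}^s\theta f(z_i)\,\theta f(a_i).$$
Now (6.1) gives $n^2\le s(n-1)$ for every $n\ge2$. This is false for $n\ge s$, so $X$ is not rectifiable.

The assertion about $\mathbb E_n$-coalgebras follows from Theorem A(2), since forgetting to $\mathcal C$ preserves colimits.

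Finally, suppose the underlying $\mathbb E_1$-map of $\varphi$ came from a morphism $N(S^1)\to N(BG)$ in $\mathcal S$. Taking the pushout in $\mathcal S$ would then rectify $X$. Hence $\iota$ is not full. ∎

### 6.3. Failure of faithfulness

**Construction.** We define words $w_1,w_2,\dots$ in *head* letters $h_j$ and *tape* letters $t_j$. The word $w_j$ contains exactly one head letter, namely $h_j$, and $w_1=h_1$.

We obtain $w_{j+1}$ from $w_j$ by replacing a subword $u_j$ by $v_j$, using one of three moves:
$$h_j\to t_jh_{j+1}\ \ (\text{write}),\qquad t\,h_j\to h_{j+1}t_j\ \ (\text{left}),\qquad h_jt\to t_jh_{j+1}\ \ (\text{right}).$$
Here $t$ is the tape letter adjacent to the head, and $t_j$ is new.

The moves are made in stages $n=1,2,\dots$. In stage $n$, first write once, which produces a word of length $n+1$ with the head at the right end. Then move the head to the left end and back $n^2$ times. Each round trip replaces every letter.

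Let $Y$ have basis $h_j,t_j$ in degree $0$ and $r_j$ in degree $1$. Set
$$dh_j=dt_j=0,\qquad dr_j=u_j-v_j.$$
This differential has only linear and quadratic terms. So $\widehat T(Y)=\widehat\Omega\overline C$ for a coaugmented dg coalgebra $C$ in degrees $0,1,2$.

Write $w_j=a_ju_jb_j$, and put
$$\rho=\sum_ja_jr_jb_j.$$
The terms from stage $n$ have length $n$, so the sum converges. Telescoping gives $d\rho=h_1$.

Give $h_j$ and $r_j$ *weight* $1$, and give $t_j$ weight $0$. The differential preserves weight. We need two properties.

**(i)** *The element $\rho$ does not lie in $Y+\mathfrak m^2$.* In stage $n\ge2$, select the first move of each round trip. This gives $n^2$ words $a_jr_j$ in pairwise disjoint sets of letters. In tensor factor $i$, send the $i$-th letter of the $m$-th selected word to $e_m$, and send all other letters to zero. The last factor kills every unselected term. So the length-$n$ part of $\rho$ maps to $\sum_{m=1}^{n^2}e_m^{\otimes n}$. Now apply Lemma 6.1 and (6.1).

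**(ii)** *The differential is injective on elements of degree $1$ and weight $1$.* Given such an element $\sigma\ne0$, let $j$ be the least index for which $r_j$ occurs in $\sigma$. The part of $d\sigma$ involving $h_j$ is obtained from the part of $\sigma$ involving $r_j$ by substituting $u_j$ for $r_j$. This substitution is injective on monomials, so $d\sigma\ne0$.

Let $S=N(\Delta^1/\partial\Delta^1)=k\oplus kx$. Define coaugmented dg coalgebra maps $f,f_0:S\to C$ by $f(x)=sh_1$ and $f_0(x)=0$.

**The maps agree in $\mathrm{Ho}\,\mathcal C$.** Adjoin to $Y$ generators $e,e'$ with $de=h_1$ and $de'=e-\rho$. This gives an $A_\infty$-coalgebra $E$ containing $\overline C$. The quotient is acyclic, so $C\to E_+$ is a quasi-isomorphism.

The span $D$ of $sh_1$ and $se$ is an acyclic subcoalgebra of $E$. Both composites $S\to E_+$ factor through $D_+$. The two maps $S\to D_+$ become equal after composing with the quasi-isomorphism $D_+\to k$. So $\iota f\simeq\iota f_0$ by (F3).

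**The maps differ in $\mathrm{Ho}\,\mathcal S$.** Suppose they agree. Choose a trivial cofibration $C\to C'$ with $C'$ fibrant, and give $C'$ the coaugmentation of $C$. There is then a homotopy $S\otimes N(\Delta^1)\to C'$ from $f$ to $f_0$.

Put $Y'=s^{-1}\overline{C'}$. Up to sign, the images of $1\otimes[01]$ and $x\otimes[01]$ give elements $\alpha,\beta\in Y'$, of degrees $0$ and $1$, with
$$d\beta=h_1(1+\alpha)\quad\text{in }\widehat T(Y').$$

Write $Y'=Y\oplus K\oplus d_1K$, with $d_1$ injective on $K$. Replacing each generator $d_1\kappa$ by $d\kappa$ is an invertible change of generators of $\widehat T(Y')$. So there is a continuous algebra map $p:\widehat T(Y')\to\widehat T(Y)$ that is the identity on $Y$ and kills $K$ and $dK$. It commutes with $d$, as one checks on these generators.

Because $C'$ is a strict dg coalgebra, $d\kappa=d_1\kappa+d_2\kappa$. Hence $p(d_1\kappa)=-p(d_2\kappa)\in\mathfrak m^2$, and so
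$$p(Y')\subset Y+\mathfrak m^2.$$

Let $\sigma$ be the weight-$1$ part of $p(\beta)$, and let $c\in\mathfrak m$ be the weight-$0$ part of $p(\alpha)$. The weight-$1$ part of a product is a sum of two products, so $\sigma\in Y+\mathfrak m^2$. Moreover
$$d\sigma=h_1(1+c)=d\big(\rho(1+c)\big).$$
By (ii), $\sigma=\rho(1+c)$. Then $\rho=\sigma-\rho c\in Y+\mathfrak m^2$, contradicting (i). This completes the proof of Theorem C. ∎

## 7. Proof of Corollary D

**Comonadicity.** Suppose $\mathcal S\to D(k)$ is comonadic. Then every object of $\mathcal S$ is the limit of a cosimplicial diagram of cofree coalgebras that splits on underlying complexes. By (F2), $\iota$ preserves this limit. By Theorem B,
$$\mathrm{Map}_{\mathcal S}(D,T^\vee V)\simeq\mathrm{Map}_{D(k)}(D,V)\simeq\mathrm{Map}_{\mathcal C}(\iota D,\iota T^\vee V).$$
So $\iota$ would be fully faithful, contradicting Theorem C(3).

**Generation by finite objects.** Consider the objects $D\in\mathcal C$ for which $\mathrm{Map}(D,0)\to\mathrm{Map}(D,\Phi)$ is an equivalence. This class is closed under colimits, and in particular contains $0$. It contains every nonzero finite object, since both spaces are then empty by Theorems A(1) and C(1). It does not contain $\Phi$, since a coalgebra mapping to $0$ has zero counit. So the finite objects do not generate $\mathcal C$ under colimits.

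**Compact generation.** The cofree graded coalgebra functor preserves filtered colimits. Indeed, this can be tested on maps out of finite-dimensional graded coalgebras, which generate and are finitely presentable both as coalgebras and as graded vector spaces. By Theorem B, $L$ also preserves filtered colimits. Its left adjoint $U$ therefore preserves compact objects, so every compact object of $\mathcal C$ is finite. By the previous paragraph, $\mathcal C$ is not compactly generated. ∎

## References

- **[AJ]** M. Anel, A. Joyal, *Sweedler theory of (co)algebras and the bar-cobar constructions*, arXiv:1309.6952.
- **[BK]** A. K. Bousfield, D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, 1972.
- **[BL]** H. J. Baues, J.-M. Lemaire, *Minimal models in homotopy theory*, Math. Ann. 225 (1977).
- **[Doi]** Y. Doi, *Homological coalgebra*, J. Math. Soc. Japan 33 (1981).
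- **[GG]** E. Getzler, P. Goerss, *A model category structure for differential graded coalgebras*, preprint, 1999.
- **[GKR]** R. Garner, M. Kędziorek, E. Riehl, *Lifting accessible model structures*, J. Topol. 13 (2020).
- **[GLS]** V. Gugenheim, L. Lambe, J. Stasheff, *Perturbation theory in differential homological algebra II*, Illinois J. Math. 35 (1991).
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HKK]** F. Haiden, L. Katzarkov, M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017).
- **[HKRS]** K. Hess, M. Kędziorek, E. Riehl, B. Shipley, *A necessary and sufficient condition for induced model structures*, J. Topol. 10 (2017).
- **[LL]** B. Le Grignou, D. Lejay, *Homotopy theory of linear coalgebras*, arXiv:1803.01376.
- **[Nas]** E. Naslund, *The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$*, J. Combin. Theory Ser. A 174 (2020).
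- **[Pe1]** M. Péroux, *Coalgebras in the Dwyer–Kan localization of a model category*, arXiv:2006.09407.
- **[Pe2]** M. Péroux, *The coalgebraic enrichment of algebras in higher categories*, J. Pure Appl. Algebra 226 (2022).
- **[Pri]** J. P. Pridham, *Tannaka duality for enhanced triangulated categories I: reconstruction*, J. Noncommut. Geom. 14 (2020).
- **[PRY1]** D. Petersen, V. Roca i Lucio, S. Yalin, *Point-set models for homotopy coherent coalgebras*, arXiv:2601.03101.
- **[PRY2]** D. Petersen, V. Roca i Lucio, S. Yalin, *Unifying Koszul dualities via point-set models*, arXiv:2603.29910.
- **[Qui]** D. Quillen, *Rational homotopy theory*, Ann. of Math. 90 (1969).
- **[Vas]** C. Vasilakopoulou, *Generalization of algebraic operations via enrichment*, PhD thesis, University of Cambridge, 2014.
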